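\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eps}{\epsilon}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{A short construction of entropy-minimizing diffeomorphisms\\ of pseudo-Anosov type on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
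\maketitle

\begin{abstract}
Farb and Looijenga attached to each $T\in\SL(4,\Zb)$ a diffeomorphism of the K3 manifold, and so obtained entropy minimizers that are not homotopic to any holomorphic automorphism. We give a short proof of their theorem. The diffeomorphism is written down directly on a Kummer surface, and its properties are read off from a single semiconjugacy.
\end{abstract}

\section{Introduction}

A \emph{K3 manifold} is the smooth $4$-manifold underlying a complex K3 surface. By a theorem of Kodaira there is only one, up to diffeomorphism. All diffeomorphisms below are $C^\infty$, and $\htop$ denotes topological entropy (see \S\ref{subsection:general}). The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Farb--Looijenga {\cite[Theorem 1.1]{FL}}]
\label{theorem:main}
Let $M$ be a K3 manifold. Let $T\in\SL(4,\Zb)$ have eigenvalues $\lambda_1,\dots,\lambda_4$, listed with multiplicity so that $|\lambda_1|\geq\dots\geq|\lambda_4|$. There is a diffeomorphism $f_T$ of $M$, given explicitly in \S\ref{subsection:construct}, for which the following hold.
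\begin{enumerate}
\item $\htop(f_T)=\sum_{|\lambda_i|>1}\log|\lambda_i|$.
\item If $|\lambda_2|>1\geq|\lambda_3|$, then $\htop(g)\geq\htop(f_T)$ for every diffeomorphism $g$ homotopic to $f_T$.
\item If the $\lambda_i$ are real and distinct, then no diffeomorphism in the homotopy class of $f_T$ preserves a complex structure on $M$.
\item If no $\lambda_i$ has absolute value $1$, then $f_T$ is of pseudo-Anosov type.
\end{enumerate}
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item We realize $M$ as a Kummer surface. As in \cite[\S2.4]{FL}, \emph{pseudo-Anosov type} means that, given a neighborhood $N$ of the sixteen exceptional spheres, the choices in the construction can be made so that $f_T$ is Anosov on $M\ssm N$. We show that $f_T$ can be made equal to the linear map on $M\ssm N$, and smoothly conjugate to it on an invariant open set containing $M\ssm N$. Properties 1--3 hold for all choices.
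\item The map $f_T$ is topologically conjugate to the one in \cite{FL}; see Remark \ref{remark:compare}.
\end{enumerate}
\end{remarks}

Here is the idea. Let $T_A$ be the automorphism of $A=\Rb^4/\Zb^4$ defined by $T$, and let $c:A\to A$ crush a small ball around each $2$-torsion point to its center. Outside the balls we use $c^{-1}T_Ac$. Inside we act on concentric spheres by a path of matrices from $T$ to the identity. If $c$ crushes fast enough, the result is smooth. It is a translation near each $2$-torsion point, so it acts on the Kummer surface. The map $c$ then gives a semiconjugacy from $f_T$ to the linear map of $A/\pm1$. This semiconjugacy is a diffeomorphism away from the balls, which gives Property 4. Its fibers carry no entropy, which gives Property 1. It pulls back the constant $2$-forms, which gives Properties 2 and 3.

\para{Homological entropy.}
Yomdin \cite{Y} proved that if $g$ is a $C^\infty$ self-map of a closed manifold, then $\htop(g)\geq\log|\mu|$ for every eigenvalue $\mu$ of $g^*$ on real cohomology. As in \cite{FL}, this reduces Property 2 to Property 1.

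\begin{proof}[Proof of Property 2 in Theorem \ref{theorem:main}]
By Proposition \ref{proposition:cohomology} below, $\lambda_1\lambda_2$ is an eigenvalue of $g^*=f_T^*$. Hence $\htop(g)\geq\log|\lambda_1\lambda_2|$, and the right-hand side is $\htop(f_T)$ by Property 1.
\end{proof}

\para{Relation with other work.}
The proof in \cite{FL} rebuilds the K3 manifold in four stages (real oriented blow-up, collar, Hopf collapse, quotient) and follows the entropy through each of them. Thakar \cite{Th} adapts that method to a $G_2$-manifold. Wang and Wilkinson \cite{WW} recall it, and go on to study other representatives of the same mapping classes.

Three ideas here are taken from \cite{FL}: the path of matrices acting on spheres, the use of Bowen's fiber inequality, and the orthogonal projection in the proof of Property 3. The rest is shortened as follows. We work on one fixed Kummer surface, so no manifold has to be glued and then identified. The description of the homology of a Kummer surface is replaced by a change of variables in an integral. The passage from Hodge structures on $\wedge^2\Rb^4$ to complex structures on $\Rb^4$ is replaced by a dimension count. The analysis of nonwandering sets of projective maps is replaced by a count of signs, which does not depend on the Jordan form.

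The auxiliary devices have precedents. Blowing up fixed points of toral automorphisms goes back to Katok--Lewis \cite{KL}. Smoothing a glued map by crushing towards the seam is the method of Parkhe \cite{P}, known in dimension one as the Muller--Tsuboi trick. Formula \eqref{eq:seam} is an instance of the way $\SL(n,\Rb)$-actions are induced from flows on a line; see Fisher--Melnick \cite{FM}. Counting the cells cut out by hyperplanes is classical, and is a familiar way to bound the entropy of piecewise affine maps; compare Buzzi \cite{Bu}.

\section{Constructing the diffeomorphism $f_T$}

Throughout, $V=\Rb^4=\Cb^2$ carries the Euclidean norm. For an invertible real matrix $B$, let $\psi_B(u):=Bu/|Bu|$ be the induced diffeomorphism of the unit sphere.

\subsection{The Kummer surface}
\label{subsection:kummer}

Let $A:=V/\Zb^4$, and let $A[2]$ be its set of sixteen $2$-torsion points. Put
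\[
X:=A/\pm1,\qquad X^\circ:=(A\ssm A[2])/\pm1 .
\]
The matrix $T$ induces maps $T_A$ of $A$ and $T_X$ of $X$. The \emph{Kummer surface} is the quotient by $\pm1$ of the complex blow-up of $A$ along $A[2]$. It is a K3 surface, so it is simply connected and its intersection form has signature $(3,19)$; see \cite[Chapter VIII]{BHPV}. By Kodaira's theorem we may take it to be $M$. The natural map $q:M\to X$ contracts a union $E$ of sixteen spheres, and identifies $M\ssm E$ with $X^\circ$.

Suppose that a diffeomorphism of $A$ commutes with $-1$ and is a translation near each point of $A[2]$. Since translations are holomorphic, it lifts to the blow-up and induces an orientation-preserving diffeomorphism of $M$. We now construct such a map.

\subsection{The definition of $f_T$}
\label{subsection:construct}

Fix $0<\eps<1/8$. The open balls of radius $1/4$ about the points of $A[2]$ are embedded and disjoint. We write their points as $p+ru$, with $p\in A[2]$, $0\leq r<1/4$ and $u\in S^3$. Let $D$ be the union of the sixteen closed balls $\{r\leq\eps\}$.

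\para{Step 1 (The collapse):}
Choose a smooth function $\kappa:\Rb\to\Rb$ with $\kappa(r)=0$ for $r\leq\eps$, with $\kappa'(r)>0$ for $r>\eps$, with $\kappa(r)=r$ for $r\geq2\eps$, and with
\[
\kappa(\eps+s)=\exp(-e^{1/s})\quad\text{for small }s>0 .
\]
Define $c:A\to A$ by $c(p+ru):=p+\kappa(r)u$ on the balls of radius $1/4$, and as the identity elsewhere. This map is smooth and commutes with $-1$. It sends $D$ onto $A[2]$, and restricts to an orientation-preserving diffeomorphism $A\ssm D\to A\ssm A[2]$.

\para{Step 2 (The map on the torus):}
Since $\SL(4,\Rb)$ is connected, there is a smooth path $\gamma:[0,\eps]\to\SL(4,\Rb)$ equal to the identity near $0$ and to $T$ near $\eps$. Define $G:A\to A$ by
\begin{equation}
\label{eq:G}
G:=c^{-1}\,T_A\,c\ \ \text{on }A\ssm D,
\qquad
G(p+ru):=T_Ap+r\,\psi_{\gamma(r)}(u)\ \ \text{on }D .
\end{equation}
Then $G$ is a bijection, commutes with $-1$, is a translation near each point of $A[2]$, and satisfies $cG=T_Ac$.

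\begin{lemma}
\label{lemma:smooth}
The map $G$ is a diffeomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, it is a local diffeomorphism off $\partial D$. To treat $\partial D$, put $\xi:=\kappa/\kappa'$ on $(\eps,\infty)$ and $\xi:=0$ on $(-\infty,\eps]$. This function is smooth, because $\xi(\eps+s)=s^2e^{-1/s}$ for small $s>0$. Let $\varphi_t$ be the flow of $\xi\,\partial_r$ on $\Rb$; it is complete since $\xi(r)=r$ for large $r$. It fixes every $r\leq\eps$, and the identity $\xi\kappa'=\kappa$ gives $\kappa\circ\varphi_t=e^t\kappa$. We claim that for all $r$ close to $\eps$,
\begin{equation}
\label{eq:seam}
G(p+ru)=T_Ap+\varphi_{\log|Tu|}(r)\,\psi_T(u).
\end{equation}
For $r\leq\eps$ this is the definition of $G$. For $r>\eps$ the right-hand side lies outside $D$, and $c$ sends it to
\[
T_Ap+|Tu|\,\kappa(r)\,\psi_T(u)=T_A\,c(p+ru).
\]
This proves the claim. The map $(r,u)\mapsto(\varphi_{\log|Tu|}(r),\psi_T(u))$ is a diffeomorphism of $\Rb\times S^3$, as it covers $\psi_T$ and is a diffeomorphism on each line. So the bijection $G$ is a local diffeomorphism along $\partial D$ as well.
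\end{proof}

\para{Step 3 (Descent to $M$):}
Let $f_T$ be the diffeomorphism of $M$ induced by $G$, as in \S\ref{subsection:kummer}. The set $C:=q^{-1}(D/\pm1)$ is an $f_T$-invariant closed tubular neighborhood of $E$. Composing $q$ with the self-map of $X$ induced by $c$ gives a continuous surjection $\pi:M\to X$ with
\begin{equation}
\label{eq:semi}
\pi\circ f_T=T_X\circ\pi .
\end{equation}
It maps $M\ssm C$ diffeomorphically onto $X^\circ$, and maps $C$ to the sixteen singular points.

\begin{remark}[{\bf Comparison with \cite{FL}}]
\label{remark:compare}
The coordinates $(\kappa(r),u)$ identify the closure of $A\ssm D$ homeomorphically with the real oriented blow-up used in \cite[\S2.3]{FL}, and $1-r/\eps$ serves as the collar parameter. This conjugates $f_T$ to the map built there from the path $t\mapsto\gamma(\eps(1-t))$. In the product coordinates of that construction, the normal derivative at the seam is $|Tu|$ on one side and $1$ on the other. Lemma \ref{lemma:smooth} supplies the smoothing that this calls for.
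\end{remark}

\subsection{First properties of $f_T$}

Properties 2 and 3 need only the following information about cohomology.

\begin{proposition}
\label{proposition:cohomology}
There is an $f_T^*$-invariant orthogonal splitting $H^2(M;\Rb)=U\oplus U^\perp$ in which $U^\perp$ is negative definite and $U\cong\wedge^2V^*$. Under this isomorphism $f_T^*|U$ is $\wedge^2T^*$, and the intersection form is $\frac12\int_A\alpha\wedge\beta$.
\end{proposition}

\begin{proof}
View $\alpha\in\wedge^2V^*$ as a constant $2$-form on $A$. The closed form $c^*\alpha$ is invariant under $-1$ and vanishes on $D$, so it defines a closed form $\widehat\alpha$ on $M$ that vanishes on $C$. The relation $cG=T_Ac$ gives $f_T^*\widehat\alpha=\widehat{T^*\alpha}$, and a change of variables gives
\[
\int_M\widehat\alpha\wedge\widehat\beta=\frac12\int_{A\ssm D}c^*(\alpha\wedge\beta)=\frac12\int_A\alpha\wedge\beta .
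\]
The last pairing is nondegenerate of signature $(3,3)$. So $\alpha\mapsto[\widehat\alpha]$ is injective, and its image $U$ has an orthogonal complement of signature $(0,16)$. This complement is invariant because $f_T^*$ is an isometry.
\end{proof}

\para{Proof of Property 3 of Theorem \ref{theorem:main}:}
Suppose that $g$ is homotopic to $f_T$ and is holomorphic for some complex structure on $M$. We use two standard facts about compact complex surfaces.
\begin{enumerate}
\item[(a)] If $c_1^2>9$ then the surface is of general type, and so $c_1^2\leq3c_2$ \cite[VI.1, VII.4]{BHPV}.
\item[(b)] Holomorphic $2$-forms are closed, and if $b_1$ is even they form a space of dimension $(b^+-1)/2$ \cite[IV.2]{BHPV}.
\end{enumerate}
The complex structure induces the usual orientation of $M$. Otherwise the signature would be $16$, so that $c_2=24$ and $c_1^2=2\cdot24+3\cdot16=96$, contrary to (a). By (b) there is a nonzero holomorphic $2$-form $\omega$, unique up to scale. Thus $g^*\omega=\mu\omega$ for some $\mu\in\Cb$. Since $\omega\wedge\omega=0$ and $\int_M\omega\wedge\bar\omega>0$, the classes of $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ span a positive definite plane. On this plane $f_T^*=g^*$ is diagonalizable over $\Cb$, with eigenvalues $\mu,\bar\mu$.

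Orthogonal projection to $U$ commutes with $f_T^*$ and does not decrease self-intersection numbers. It therefore carries this plane equivariantly and isomorphically onto a positive definite plane $\Pi\subset\wedge^2V^*$.

Let $e_1,\dots,e_4$ be an eigenbasis of $V^*$, with $T^*e_i=\lambda_ie_i$. The $e_i\wedge e_j$ form an eigenbasis of $\wedge^2V^*$ with real eigenvalues $\lambda_i\lambda_j$. So $\mu$ is real and $\Pi$ lies in the $\mu$-eigenspace. As the $\lambda_i$ are distinct and nonzero, two different pairs $\{i,j\}$ with $\lambda_i\lambda_j=\mu$ must be disjoint. Hence this eigenspace has dimension at most $2$, and so equals $\Pi$. But it contains some $e_i\wedge e_j$, whose square is zero. This is a contradiction. \qed

\para{Proof of Property 4 of Theorem \ref{theorem:main}:}
Let $N$ be a neighborhood of $E$, and put $R:=2\eps\|T^{-1}\|\geq2\eps$. Take $\eps$ so small that $N$ contains every point of $M$ lying over the closed $R$-neighborhood of $A[2]$. In particular $C\subset N$. If $x\in A$ is at distance more than $R$ from $A[2]$, then both $x$ and $T_Ax$ are at distance more than $2\eps$ from $A[2]$. So $c$ fixes both, and $G(x)=T_Ax$. Thus on $M\ssm N$ the map $f_T$ equals $T_X$, and $\pi$ is the identity. On the invariant open set $M\ssm C\supset M\ssm N$, equation \eqref{eq:semi} is a smooth conjugacy from $f_T$ to $T_X|X^\circ$.

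If no eigenvalue has absolute value $1$, then $V=V_-\oplus V_+$, with $V_-$ exponentially contracted by $T$ and $V_+$ by $T^{-1}$. The flat metric and the two measured foliations parallel to $V_\pm$ descend to $X^\circ$. Pull them back by $\pi$. This gives two complementary $f_T$-invariant foliations of $M\ssm C$, one uniformly contracted and the other uniformly expanded, whose transverse measures are rescaled by $f_T$. So $f_T$ is Anosov on $M\ssm C$, and in particular on $M\ssm N$. \qed

\section{Computing the entropy of $f_T$}

It remains to prove Property 1.

\subsection{General results on entropy}
\label{subsection:general}

Let $\phi$ be a continuous self-map of a compact metric space $Z$, and let $K\subset Z$ be compact. A set $F$ is \emph{$(n,\delta)$-spanning} for $K$ if for each $x\in K$ there is $y\in F$ with $d(\phi^jx,\phi^jy)\leq\delta$ for $0\leq j<n$. Let $r_n(\delta,K)$ be the least size of such a set, and put
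\[
h(\phi,K):=\lim_{\delta\to0}\limsup_{n\to\infty}\tfrac1n\log r_n(\delta,K),\qquad \htop(\phi):=h(\phi,Z).
\]

Suppose that $\bar\phi$ is a \emph{factor} of $\phi$: it acts on a compact metric space $\bar Z$, and there is a continuous surjection $\sigma:Z\to\bar Z$ with $\sigma\phi=\bar\phi\sigma$. Then
\begin{equation}
\label{eq:bowen}
\htop(\bar\phi)\leq\htop(\phi)\leq\htop(\bar\phi)+\sup_{y\in\bar Z}h(\phi,\sigma^{-1}(y)).
\end{equation}
The first inequality is \cite[Theorem 5]{AKM} and the second is \cite[Theorem 17]{B}. By definition, $h(\phi,K)=0$ if $K$ is finite or lies in a closed invariant set on which $\phi$ has entropy zero. When every fiber of $\sigma$ is of one of these two kinds, \eqref{eq:bowen} gives $\htop(\phi)=\htop(\bar\phi)$.

The next statement is \cite[Proposition 3.6]{FL}. We prove it by counting signs.

\begin{lemma}
\label{lemma:rays}
For every $B\in\GL(d,\Rb)$ we have $\htop(\psi_B)=0$.
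\end{lemma}

\begin{proof}
First, $m$ linear forms on $\Rb^d$ realize at most $(2m+1)^d$ sign patterns in $\{-,0,+\}^m$. Indeed, let $s(m,d)$ be the largest possible number. The vectors with a given pattern for the first $m-1$ forms make up a convex set. A nonzero $m$-th form splits this set only if its kernel meets it, and then into at most three parts. So $s(m,d)\leq s(m-1,d)+2s(m-1,d-1)$, and the bound follows by induction from $s(0,d)=s(m,0)=1$.

Now fix $\delta>0$. If $u\neq v$ are unit vectors, the form $\langle u-v,\cdot\,\rangle$ is positive at $u$ and negative at $v$, and the same is true for all nearby pairs. The pairs with $|u-v|\geq\delta$ form a compact set. So there are finitely many forms $\ell_1,\dots,\ell_k$ such that any two unit vectors with the same sign pattern are within $\delta$ of each other.

The sign of $\ell_i(\psi_B^ju)$ is that of $\ell_i(B^ju)$. Choose one unit vector for each pattern realized on the sphere by the $kn$ forms $\ell_i\circ B^j$, where $0\leq j<n$. These vectors form an $(n,\delta)$-spanning set of size at most $(2kn+1)^d$, which is polynomial in $n$.
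\end{proof}

\subsection{Computing $\htop(f_T)$}

By \eqref{eq:G}, the radius $r:C\to[0,\eps]$ is $f_T$-invariant. On the level set $E=\{r=0\}$ the map $f_T$ has finite order. On each other level set it is a factor of the map $T_A\times\psi_{\gamma(r)}$ of $A[2]\times S^3$. This map has entropy zero, by Lemma \ref{lemma:rays} and the finiteness of $A[2]$. So \eqref{eq:bowen}, applied to $r$ and the identity of $[0,\eps]$, gives
\[
\htop(f_T|C)=0 .
\]
Each fiber of $\pi:M\to X$ is a point or lies in $C$, and each fiber of $A\to X$ is finite. Applying \eqref{eq:bowen} to these two maps gives
\[
\htop(f_T)=\htop(T_X)=\htop(T_A)=\sum_{|\lambda_i|>1}\log|\lambda_i| ,
\]
where the last equality is the classical formula for the entropy of a toral automorphism \cite[Corollary 16]{B}. This proves Property 1, and completes the proof of Theorem \ref{theorem:main}. \qed

\end{document}
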